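\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6.5in, 8.5in}]{geometry}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\scal{\mathit{scal}}
\def\Ric{\mathit{Ric}}
\def\vol{\mathrm{vol}}
\def\Diff{\mathrm{Diff}}
\def\Rpos{\mathcal{R}_{\lambda>0}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Moduli spaces of metrics on homotopy real projective spaces\\ without eta-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dessai and Gonz\'alez-\'Alvaro found infinitely many path components in the moduli spaces of metrics of nonnegative sectional curvature on all homotopy $\R P^5$s, and of positive Ricci curvature on $2^{2k}$ homotopy $\R P^{4k+1}$s. We give one short proof of both theorems. It rests on the observation that Perelman's weighted scalar curvature grows at least linearly along the Cheeger deformation by an $SO(3)$-action. Index theory is needed only on closed spin manifolds.
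\end{abstract}

\section{Introduction}

Once a closed manifold $M$ is known to carry a metric of nonnegative sectional or positive Ricci curvature, one would like to know how many such metrics it has up to deformation and isometry. This asks for the components of the moduli spaces $\mathcal M_{sec\geq 0}(M)$ and $\mathcal M_{Ric>0}(M)$. The early examples with infinitely many components have dimension $4k+3$, see \cite{KS93,KPT05,W11,DKT18}. Dimension $4k+1$ was reached by Dessai and Gonz\'alez-\'Alvaro \cite{DG21}, and the purpose of this article is to give a simpler proof of their two theorems. All manifolds are smooth.

\begin{theoremA}
For every closed manifold $M$ of the homotopy type of $\R P^5$, both $\mathcal M_{sec\geq 0}(M)$ and $\mathcal M_{Ric>0}(M)$ have infinitely many connected components.
\end{theoremA}

\begin{theoremB}
Let $k\geq 1$. The homotopy type of $\R P^{4k+1}$ contains $2^{2k}$ pairwise non-diffeomorphic closed manifolds $M$ such that $\mathcal M_{Ric>0}(M)$ has infinitely many connected components.
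\end{theoremB}

In particular there are infinitely many path components, which is the form stated in \cite{DG21}. The passage to connected components for $sec\geq 0$ is due to Belegradek and Gonz\'alez-\'Alvaro \cite{BG20}. Our argument gives it directly.

The manifolds are quotients $M_d$ of Brieskorn spheres by an involution. In \cite{DG21} metrics on them are told apart by a relative $Spin^c$ eta-invariant, computed from the Atiyah--Patodi--Singer theorem and Donnelly's fixed point formula. This requires deforming each metric within $\scal>0$ until it extends over a bordism. For Theorem B, suitable metrics have to be built for the purpose, either from $O(n)$-$O(n)$ bundles and the lifting theorem of Searle and Wilhelm \cite{SW15} or from an equivariant version of Wraith's plumbing construction \cite{W11}. The proof also uses Ebin's slice theorem and, for Theorem A, the Ricci flow. The later extensions in \cite{We20,D25} rely on eta-invariants as well.

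None of these tools is needed here. We relax $\scal>0$ to the condition $\lambda>0$, where $\lambda$ is Perelman's invariant \cite{P02}, the lowest eigenvalue of $-4\Delta+\scal$. A few lines of computation show that the Cheeger deformation $g_t$ of \emph{any} metric $g$ invariant under a non-trivial $SO(3)$-action satisfies
\begin{equation}\label{EQ: main}
\lambda(g_t)\geq \min\scal_g+\frac t2\qquad\text{for all }t\geq 0 .
\end{equation}
This one estimate provides both the deformation on the Brieskorn sphere and the extension over the bordism. It needs no bound on sectional curvature, no discussion of isotropy groups and no special treatment of fixed points. Hence any invariant metrics with the desired curvature will do, and we only have to quote their existence from Grove and Ziller \cite{GZ00,GZ02}.

The closest predecessors of \eqref{EQ: main} are the theorem of Lawson and Yau \cite{LY74} that non-abelian symmetry yields a metric of $\scal>0$, and its proof by Cavenaghi, e Silva and Speran\c{c}a \cite{CSS18}, who show that $g_t$ has $\scal>0$ for large $t$. We need control for all $t$. We know of no reference for the identity which gives it (Lemma \ref{LEMMA: identity}). Spaces of metrics defined by spectral conditions like $\lambda>0$ are studied in \cite{LiM21,AFH26}. The examples, and the idea of combining Cheeger deformations with a count of fixed points in a bordism, come from \cite{DG21}. Comparing two metrics by gluing their bordisms goes back to Gromov and Lawson \cite{GL83}, and our count of fixed points follows the way Atiyah and Bott distinguished the manifolds $M_d$ \cite[\S 9]{AB68}, \cite{A77}.

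Section \ref{S: outline} outlines the argument. Section \ref{S: spaces} collects standard facts on $\lambda$ and the Dirac operator, and Section \ref{S: Brieskorn} treats the Brieskorn quotients. The estimate \eqref{EQ: main} is proved in Section \ref{S: Cheeger}, and the two theorems are deduced in Sections \ref{S: A} and \ref{S: B}.

\section{Outline of proofs}\label{S: outline}

The double cover $\Sigma_d$ of $M_d$ bounds its Milnor fiber $W_d$. The covering involution $\tau$ extends to $W_d$ with $d$ fixed points and commutes with an action of $SO(3)$. Take an invariant metric of $sec\geq 0$ or $\Ric>0$ on $\Sigma_d$, extend it invariantly to $W_d$ as a product near the boundary, and apply the Cheeger deformation. By \eqref{EQ: main}, the boundary has $\lambda>0$ at all times and $W_d$ has $\lambda>0$ at large times.

Suppose the metrics for $d$ and $d'$ give points in one component of a moduli space. Then $W_d$ and $W_{d'}$ can be joined by a long cylinder to form a closed spin manifold with a $\tau$-invariant metric of $\lambda>0$. It has no harmonic spinors, so the Atiyah--Bott formula reads $d\pm d'=0$. Thus different values of $d$ give different components, and it remains to note that each manifold in question is diffeomorphic to $M_d$ for infinitely many $d$.

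\section{Spaces of metrics, the invariant $\lambda$ and Dirac operators}\label{S: spaces}

\subsection{Spaces and moduli spaces of metrics}

For a compact Riemannian manifold $(N,g)$, possibly with boundary, let $\lambda(g)$ be the largest number such that
\begin{equation}\label{EQ: lambda}
\int_N \left(4|du|^2+\scal_g\, u^2\right)\geq\lambda(g)\int_N u^2
\end{equation}
for all Lipschitz functions $u$. No boundary condition is imposed on $u$.

Let $M$ be closed and connected. Then $\lambda(g)$ is the lowest eigenvalue of $-4\Delta+\scal_g$, where $\Delta=\dv\operatorname{grad}$. It depends continuously on $g$ in the smooth topology. It is the only eigenvalue with a positive eigenfunction, so it does not change when $g$ is lifted to a finite connected cover. Inserting this eigenfunction in \eqref{EQ: lambda}, where it gives equality, we see that
\begin{equation}\label{EQ: nonneg}
\scal_g\geq 0\ \text{ and }\ \scal_g\not\equiv 0\quad\Longrightarrow\quad\lambda(g)>0 .
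\end{equation}

Denote by $\Rpos(M)$ the space of metrics with $\lambda>0$. For a set $\mathcal R$ of metrics which is invariant under pull-back by diffeomorphisms, the moduli space is $\mathcal R/\Diff(M)$ with the quotient topology.

\begin{lemma}\label{LEMMA: components}
Let $\mathcal R\subset\Rpos(M)$ be $\Diff(M)$-invariant. If $g_0,g_1\in\mathcal R$ represent points in the same connected component of $\mathcal R/\Diff(M)$, then a path in $\Rpos(M)$ joins $g_0$ to $\Phi^*g_1$ for some $\Phi\in\Diff(M)$.
\end{lemma}

\begin{proof}
The conclusion defines an equivalence relation on $\Rpos(M)$. Its classes are $\Diff(M)$-invariant. They are open, since $\Rpos(M)$ is open in the locally convex space of symmetric $2$-tensors. Hence they induce a partition of $\mathcal R/\Diff(M)$ into open sets.
\end{proof}

The next lemma is the stretching argument of Gromov and Lawson \cite[Lemma 3]{GL80}, applied to $\lambda$.

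\begin{lemma}\label{LEMMA: gluing}
Let $N_0,N_1$ be compact Riemannian manifolds with $\lambda>0$ which are products near their boundaries. Suppose both boundaries are identified with a connected manifold $\Sigma$, and the two boundary metrics are joined by a path in $\Rpos(\Sigma)$. Then $X=N_0\cup(\Sigma\times[0,1])\cup N_1$ has a metric with $\lambda>0$. If the given metrics and the path are invariant under compatible involutions of $N_0$, $\Sigma$ and $N_1$, this metric is invariant too.
\end{lemma}

\begin{proof}
Replace the path by a fine inscribed polygon and parametrize it as a smooth path $g_s$, $s\in[0,1]$, constant near the ends. This preserves invariance and the condition $\lambda>0$. For $L>0$ the metric $g_s+L^2ds^2$ on the cylinder fits smoothly with the metrics on $N_0$ and $N_1$. Its scalar curvature is $\scal_{g_s}+L^{-2}q$, where the function $q=-\tr g_s''+\frac34|g_s'|^2-\frac14(\tr g_s')^2$ does not depend on $L$. Dropping the $s$-derivative of $u$ and applying \eqref{EQ: lambda} on each slice gives
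$$\lambda(g_s+L^2ds^2)\geq\min_s\lambda(g_s)-L^{-2}\max|q|,$$
which is positive for large $L$. Now add the inequalities \eqref{EQ: lambda} for the three pieces of $X$.
\end{proof}

\subsection{Dirac operators and the fixed point formula}\label{SS: Dirac}

Let $X$ be a closed connected Riemannian spin manifold of dimension $2n\geq 4$ with Dirac operator $D=D^++D^-$ (see \cite{LM89}). The following form of Lichnerowicz' vanishing theorem is well known, compare \cite{H86}.

\begin{lemma}\label{LEMMA: vanishing}
If $\lambda>0$ then $\ker D=0$.
\end{lemma}

\begin{proof}
If $D\psi=0$, the formula $D^2=\nabla^*\nabla+\frac14\scal$ and Kato's inequality $|d|\psi||\leq|\nabla\psi|$ give
$0=\int(4|\nabla\psi|^2+\scal\,|\psi|^2)\geq\lambda\int|\psi|^2$.
\end{proof}

We view the spin structure as a double cover of the bundle of all oriented frames, with deck transformation $-1$. Let $\tau$ be an orientation-preserving isometric involution of $X$ with isolated fixed points, and let $\hat\tau$ be a lift to the spin structure. At a fixed point $p$ the differential of $\tau$ is $-Id$. Given an oriented frame $e=(e_1,\dots,e_{2n})$ at $p$, rotate all pairs $(e_{2j-1},e_{2j})$ by an angle running from $0$ to $\pi$. This is a path from $e$ to $-e$. A lift starting at $\hat e$ ends at $\epsilon(p)\hat\tau(\hat e)$ for a sign $\epsilon(p)=\pm1$, which by continuity does not depend on $\hat e$.

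The definition of $\epsilon(p)$ does not involve the metric. For an orthonormal frame it says that $\hat\tau$ acts on the spinors at $p$ as the Clifford product $\epsilon(p)\,e_1\cdots e_{2n}$. The fixed point formula of Atiyah and Bott \cite[\S 8]{AB68} states that
\begin{equation}\label{EQ: AB}
\tr(\hat\tau|_{\ker D^+})-\tr(\hat\tau|_{\ker D^-})=\pm\left(\frac i2\right)^n\sum_{\tau(p)=p}\epsilon(p),
\end{equation}
where the overall sign depends only on conventions.

\section{Review of Brieskorn spheres}\label{S: Brieskorn}

\subsection{Brieskorn spheres, group actions and quotients}

From now on $n=2k+1\geq3$, and $d,d'\geq 3$ are odd. Let $f_d(z)=z_1^2+\dots+z_n^2+z_{n+1}^d$ and consider the following subsets of the unit sphere in $\C^{n+1}$:
$$\Sigma_d:=\{z\in S^{2n+1}: f_d(z)=0\},\qquad W_d:=\{z\in S^{2n+1}: f_d(z)\in[0,\infty)\}.$$
The closed Milnor fiber $W_d$ is a compact $(n-1)$-connected $2n$-manifold with boundary $\Sigma_d$ \cite[\S 6, \S 9]{M68}, and $\Sigma_d$ is a homotopy sphere \cite{B66}. Both are preserved by the linear action of $SO(n)$ on $(z_1,\dots,z_n)$, hence by the subgroup $SO(3)$, and by the maps
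$$\tau(z):=(-z_1,\dots,-z_n,z_{n+1}),\qquad \sigma(z):=(z_1,\dots,z_n,e^{2\pi i/d}z_{n+1}).$$
These maps commute with each other and with $SO(n)$. The fixed points of $\tau$ in $W_d$ are the $d$ interior points $(0,\dots,0,\zeta)$ with $\zeta^d=1$, and $\sigma$ permutes them cyclically. In particular $\tau$ is free on $\Sigma_d$, so that
$$M_d:=\Sigma_d/\tau$$
is a homotopy $\R P^{4k+1}$. We identify metrics on $M_d$ with $\tau$-invariant metrics on $\Sigma_d$.

Together with the circle action of weights $(d,\dots,d,2)$, the group $SO(n)$ defines a cohomogeneity one action on $M_d$. Its non-principal orbits have codimensions $2$ and $n-1$ \cite{BH87}. We quote two classical results.

\begin{theorem}[Grove--Ziller \cite{GZ00,GZ02}]\label{THM: GZ}
A closed cohomogeneity one manifold has an invariant metric of $sec\geq0$ if its singular orbits have codimension two, and one of $\Ric>0$ if its fundamental group is finite. Thus $M_d$ has an $SO(n)$-invariant metric of $\Ric>0$, and for $n=3$ also one of $sec\geq 0$.
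\end{theorem}

\begin{theorem}[{L\'opez de Medrano \cite[Ch. IV, V]{L71}}]\label{THM: LdM}
The closed manifolds homotopy equivalent to $\R P^{4k+1}$ fall into finitely many diffeomorphism types. For $k=1$ there are at most four.
\end{theorem}

\subsection{Counting fixed points}

A diffeomorphism $\varphi:M_d\to M_{d'}$ lifts to a $\tau$-equivariant diffeomorphism $\Sigma_d\to\Sigma_{d'}$. Using the lift to attach $W_{d'}$, we obtain a closed manifold with involution $\tau$,
$$X_\varphi:=W_d\cup(\Sigma_d\times[0,1])\cup W_{d'} .$$
The congruence in the next proposition is classical \cite{AB68,A77}, see also \cite{G69}. We include it because both assertions come from the same equation.

\begin{proposition}\label{PROP: count}
Let $\varphi:M_d\to M_{d'}$ be a diffeomorphism. Then $d\equiv\pm d'\bmod 2^{n+1}$. If $X_\varphi$ has a $\tau$-invariant metric with $\lambda>0$, then $d=d'$.
\end{proposition}

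\begin{proof}
Since $W_d$ and $W_{d'}$ are $2$-connected and $\Sigma_d$ is simply connected, $X_\varphi$ is $2$-connected. After choosing an orientation it has a unique spin structure, and so does $W_d$. The involution $\tau$ preserves the orientation, as its differential at a fixed point is $-Id$. So it has a lift $\hat\tau$. Then $\hat\tau^2=\pm1$, and in fact $\hat\tau^2=-1$ because $(e_1\cdots e_{2n})^2=-1$ for odd $n$.

The map $\sigma$ has odd order $d$, so it preserves the orientation of $W_d$ and has a lift $\hat\sigma$ over $W_d$. As $\sigma$ commutes with $\tau$, we have $\hat\sigma\hat\tau\hat\sigma^{-1}=c\,\hat\tau$ with $c=\pm1$. From $\hat\sigma^d=\pm1$ we get $c^d=1$, that is, $c=1$. Therefore $\epsilon(\sigma(p))=\epsilon(p)$, and the $d$ fixed points in $W_d$ all have the same sign. Likewise the $d'$ fixed points in $W_{d'}$ all have the same sign.

Take any $\tau$-invariant metric on $X_\varphi$, and let $a$ and $b$ be the indices of $D^+$ on the eigenspaces of $\hat\tau$ for $i$ and $-i$. By the index theorem $a+b=\hat A(X_\varphi)$, which is zero since $4$ does not divide $2n$. The left-hand side of \eqref{EQ: AB} is thus $i(a-b)=2ia$, and we obtain
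$$|d\pm d'|=2^{n+1}|a| .$$
This proves the congruence. If the metric has $\lambda>0$, then $a=0$ by Lemma \ref{LEMMA: vanishing}, and so $d=d'$.
\end{proof}

\begin{corollary}\label{COR: types}
There are $2^{2k}$ pairwise non-diffeomorphic homotopy $\R P^{4k+1}$s, each of which is diffeomorphic to $M_d$ for infinitely many $d$. For $k=1$ every homotopy $\R P^5$ is diffeomorphic to one of them.
\end{corollary}

\begin{proof}
Let $r$ be one of the $2^{2k}$ odd numbers between $0$ and $2^{2k+1}$. By Theorem \ref{THM: LdM} some diffeomorphism type occurs infinitely often among the $M_d$ with $d\equiv r\bmod 2^{2k+2}$. By Proposition \ref{PROP: count} different $r$ give different types. For $k=1$ these are four types, hence all of them.
\end{proof}

\section{Cheeger deformations}\label{S: Cheeger}

\subsection{A monotonicity formula}

Let $SO(3)$ act non-trivially and isometrically on a compact connected manifold $(N,g)$. Let $K_1,K_2,K_3$ be the action fields of a standard basis of the Lie algebra, so that $[K_1,K_2]=K_3$ and cyclically. The \emph{Cheeger deformation} \cite{C73} is the family of metrics $g_t$, $t\geq0$, whose dual metrics on $T^*N$ are
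\begin{equation}\label{EQ: Cheeger}
g_t^{-1}=g^{-1}+t\sum_{a=1}^3K_a\otimes K_a .
\end{equation}
The sum is $SO(3)$-invariant because the adjoint action is orthogonal. Hence $g_t$ is invariant under $SO(3)$, and also under every isometry of $g$ that commutes with $SO(3)$. In particular the $K_a$ are Killing fields for all $g_t$.

Define invariant functions $v=v_t$ by $\vol_{g_t}=e^{v}\vol_g$, and put
$$P_t:=\scal+2\Delta v-|dv|^2 .$$
Here and in the next two proofs, norms, connections and curvatures without a subscript are those of $g_t$. The function $P_t$ is Perelman's weighted scalar curvature \cite[\S 1]{P02} of $g_t$ for the fixed measure $\vol_g$. Note that $P_0=\scal_g$.

\begin{lemma}\label{LEMMA: identity}
At every point of $N$ and for every $t\geq 0$,
$$\partial_tP_t=\sum_{a=1}^3|\nabla K_a|^2\geq\frac12 .$$
\end{lemma}

\begin{proof}
Write $\dot g=\partial_tg_t$. We use the standard variation formulas \cite[\S 1.K]{Be87}
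\begin{align*}
\partial_t\scal&=-\Delta\tr\dot g+\dv\dv\dot g-\langle\Ric,\dot g\rangle,\qquad\qquad \partial_tv=\tfrac12\tr\dot g,\\
\partial_t(\Delta v)&=\Delta\partial_tv-\langle\dot g,\nabla^2v\rangle-\langle\dv\dot g-\tfrac12d\tr\dot g,dv\rangle,
\end{align*}
and the following identities for a Killing field $K$, the last of which is Bochner's formula:
$$\dv K=0,\qquad(\nabla_KK)^\flat=-\tfrac12d|K|^2,\qquad\tfrac12\Delta|K|^2+\Ric(K,K)=|\nabla K|^2 .$$
Put $w:=\sum|K_a|^2$. By \eqref{EQ: Cheeger} we have $\dot g=-\sum K_a^\flat\otimes K_a^\flat$. Since $K_av=0$, this gives
$$\tr\dot g=-w,\qquad\dv\dot g=\tfrac12dw,\qquad\langle\dot g,\nabla^2v\rangle=\sum dv(\nabla_{K_a}K_a)=-\tfrac12\langle dw,dv\rangle .$$
Consequently
\begin{align*}
\partial_t\scal&=\tfrac32\Delta w+\sum\Ric(K_a,K_a)=\Delta w+\sum|\nabla K_a|^2,\\
\partial_t(2\Delta v)&=-\Delta w+\langle dw,dv\rangle-2\langle dw,dv\rangle=-\Delta w-\langle dw,dv\rangle,\\
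\partial_t(-|dv|^2)&=-\sum(K_av)^2-2\langle d\partial_tv,dv\rangle=\langle dw,dv\rangle .
\end{align*}
The sum of these three lines is the asserted identity.

For the inequality consider a point where $w\neq0$. After a cyclic relabelling $K_3$ is the longest of the three vectors there, and
$$0<|K_3|=|\nabla_{K_1}K_2-\nabla_{K_2}K_1|\leq\left(|\nabla K_1|+|\nabla K_2|\right)|K_3| .$$
So $|\nabla K_1|+|\nabla K_2|\geq1$, and $|\nabla K_1|^2+|\nabla K_2|^2\geq\frac12$. Such points are dense, because a non-zero Killing field on a connected manifold cannot vanish on a non-empty open set. By continuity the inequality holds everywhere.
\end{proof}

\begin{proposition}\label{PROP: growth}
Suppose that $N$ is closed or that $g$ is a product near $\partial N$. Then
$$\lambda(g_t)\geq\min\scal_g+\frac t2\qquad\text{for all }t\geq0 .$$
In the second case $g_t$ is a product near $\partial N$ and restricts to the Cheeger deformation of $g|_{\partial N}$.
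\end{proposition}

\begin{proof}
On a small product collar $\partial N\times[0,\delta)$ isometries act only on the first factor. So the second assertion follows from \eqref{EQ: Cheeger}, and the normal derivative of $v$ vanishes. Integration by parts therefore gives, for every Lipschitz function $u$,
$$\int_N(2\Delta v-|dv|^2)\,u^2=\int_N\left(4|du|^2-|2\,du+u\,dv|^2\right)\leq\int_N4|du|^2 .$$
Hence $\lambda(g_t)\geq\min P_t$, and $P_t\geq\scal_g+t/2$ by Lemma \ref{LEMMA: identity}.
\end{proof}

\subsection{Deformations on Milnor fibers}

\begin{corollary}\label{COR: extension}
Let $g$ be a metric on $\Sigma_d$ which is invariant under $SO(3)$ and $\tau$, with $\scal_g\geq0$ and $\scal_g\not\equiv0$. Then $W_d$ has a $\tau$-invariant metric with $\lambda>0$ which is a product near the boundary, and whose restriction to $\Sigma_d$ is joined to $g$ by a path of $\tau$-invariant metrics in $\Rpos(\Sigma_d)$.
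\end{corollary}

\begin{proof}
Using an equivariant collar and averaging, extend $g$ to a metric $h$ on $W_d$ which is invariant under $SO(3)$ and $\tau$ and is a product near the boundary. By Proposition \ref{PROP: growth} the metric $h_T$ has $\lambda>0$ for large $T$, is a product near the boundary and restricts to $g_T$. The path $g_t$, $0\leq t\leq T$, lies in $\Rpos(\Sigma_d)$, by the same proposition for $t>0$ and by \eqref{EQ: nonneg} for $t=0$.
\end{proof}

\section{Proof of Theorem A}\label{S: A}

The main step holds for every odd $n\geq3$.

\begin{claim}\label{CLAIM}
Let $\mathcal R\subset\Rpos(M)$ be $\Diff(M)$-invariant, and let $F:M\to M_d$ and $F':M\to M_{d'}$ be diffeomorphisms. Let $g$ and $g'$ be $SO(3)$-invariant metrics of $\scal\geq0$ on $M_d$ and $M_{d'}$ such that $F^*g$ and $(F')^*g'$ lie in $\mathcal R$. If these represent points in the same connected component of $\mathcal R/\Diff(M)$, then $d=d'$.
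\end{claim}

We first deduce the theorem. Let $M$ be a homotopy $\R P^5$, and let $\mathcal R$ be the space of metrics on $M$ of $sec\geq0$, or that of metrics of $\Ric>0$. All metrics in $\mathcal R$ have $\scal\geq0$ and $\scal\not\equiv0$. Indeed, a scalar-flat metric of $sec\geq0$ would be flat, which is impossible as $\pi_1(M)$ is finite. So $\mathcal R\subset\Rpos(M)$ by \eqref{EQ: nonneg}.

By Corollary \ref{COR: types} there are diffeomorphisms $M\to M_d$ for infinitely many $d$. Pulling back the invariant metrics of Theorem \ref{THM: GZ} gives an element of $\mathcal R$ for each such $d$. By Claim \ref{CLAIM} no two of them lie in the same connected component of $\mathcal R/\Diff(M)$. This proves Theorem A.\qed

\begin{proof}[Proof of Claim \ref{CLAIM}]
By Lemma \ref{LEMMA: components} there is a diffeomorphism $\varphi:M_d\to M_{d'}$ such that $g$ and $\varphi^*g'$ are joined in $\Rpos(M_d)$. Identify $\Sigma_d$ with $\Sigma_{d'}$ by a lift of $\varphi$. Then $g$ and $g'$ are joined by a path of $\tau$-invariant metrics in $\Rpos(\Sigma_d)$.

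Neither $g$ nor $g'$ is scalar-flat, since both have $\lambda>0$. So Corollary \ref{COR: extension} applies to each of them, with its own $SO(3)$-action. It gives $\tau$-invariant metrics with $\lambda>0$ on $W_d$ and $W_{d'}$, products near the boundary, and it prolongs our path at both ends to their boundary metrics. By Lemma \ref{LEMMA: gluing} the manifold $X_\varphi$ has a $\tau$-invariant metric with $\lambda>0$. Proposition \ref{PROP: count} gives $d=d'$.
\end{proof}

\section{Proof of Theorem B}\label{S: B}

Let $M$ be one of the $2^{2k}$ manifolds of Corollary \ref{COR: types}, so that $M$ is diffeomorphic to $M_d$ for infinitely many $d$. The space $\mathcal R$ of metrics of $\Ric>0$ on $M$ is contained in $\Rpos(M)$ by \eqref{EQ: nonneg}. For each such $d$, pull back an invariant metric of $\Ric>0$ from $M_d$ (Theorem \ref{THM: GZ}). By Claim \ref{CLAIM} these metrics lie in pairwise different connected components of $\mathcal M_{Ric>0}(M)$.\qed

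\end{document}
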